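\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\ecc}{\mathrm{ecc}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sS}{\mathsf{S}}
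\newcommand{\sE}{\mathsf{E}}

\title{Optimal Semi-supervised Community Detection\\ using Annealed Glauber Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the symmetric two-community Stochastic Block Model (SBM) with $n$ nodes and constant mean degree, when a fraction $\eta>0$ of the labels is known. We run the Glauber dynamics of an Ising model and anneal them by inserting the edges in a bounded number of random batches. For every mean degree, every signal strength and every $\eta>0$, we prove that $O(n)$ single-spin updates bring the classification error within any prescribed distance of the Bayes error. The law of the spins also approaches the posterior in relative entropy per node. Earlier guarantees for Glauber dynamics in this model needed a diverging degree, or needed a strong signal and gave only positive correlation with the truth. The main step shows that the Bayes fixed point of Belief Propagation is isolated among the fixed points that local algorithms can reach.

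\medskip
\noindent\textit{Key words:} semi-supervised learning, stochastic block model, Glauber dynamics, simulated annealing, belief propagation, optimal recovery.
\end{abstract}

\section{Introduction}

Community detection seeks the hidden groups of a network from its edges and, in the semi-supervised version, from the groups of a few nodes. Its standard benchmark is the SBM with constant mean degree. In this model a positive fraction of the nodes is necessarily misclassified, and the question is which algorithms attain the smallest fraction. Belief Propagation (BP) does \cite{YP}. Decelle et al.\ \cite{DKMZ} observed numerically that Glauber dynamics, or Gibbs sampling, give the same accuracy as BP. The known proofs fall well short of this observation.

Avrachenkov and Goldsztajn \cite{AG} showed that Glauber dynamics started from a fraction of correct labels recover almost all labels when the mean degree diverges. In that regime the signal-to-noise ratio diverges too, and each spin follows a mean field. We keep the degree constant and allow any signal-to-noise ratio. We prove that the same dynamics, with the disclosed spins frozen and the edges switched on gradually, reach the optimal accuracy in linear time.

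\subsection{Overview of main results}

The following results hold for all edge densities $a>b>0$ and all fractions $\eta\in(0,1)$ of disclosed labels.
\begin{enumerate}
\item \emph{Convergence to the posterior.} After $O(n)$ updates, the relative entropy between the law of the spins and the posterior is at most $\varepsilon n$ (Theorem \ref{thm:post}). The number of annealing stages does not depend on $n$ or $\varepsilon$.
\item \emph{Optimal recovery.} The time averages of the spins along one run approximate the posterior means. Their signs have an error within $\varepsilon$ of the Bayes error (Theorem \ref{thm:opt}).
\item \emph{Isolation of the Bayes fixed point.} No other BP fixed point near the Bayes one is a limit of label-symmetric local algorithms (Proposition \ref{prop:iso}).
\end{enumerate}

No mixing time is used. The free energy is monotone along the dynamics, so after a long constant time the spins look locally like a Gibbs state on a tree, and this state determines a BP fixed point. Inserting a small batch of edges costs little free energy, so the fixed point is close to the Bayes one. The difficulty is to exclude that it is close but different, since such errors could accumulate over the batches.

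The usual stability analysis of BP does not apply, for two reasons. The dynamics correlate the errors on different branches. Also, above the Kesten--Stigum threshold the tree has arbitrarily large regions that amplify errors. We show that a small error must be spread thinly over the tree and must be almost uncorrelated with every local feature. We then show that BP contracts errors with these two properties.

\subsection{Related work}

\subsubsection{Graph-based semi-supervised learning}

Without labels, positive correlation with the communities is achievable exactly above the Kesten--Stigum threshold \cite{MNS15,MNS18,Mas}. Optimality of BP was proved in restricted ranges of parameters in \cite{MNS16,KMS,MX,ACGP}, and for all parameters by Yu and Polyanskiy \cite{YP}. The first part of our Lemma \ref{lem:bi} is a short quantitative use of their channel comparison method, which rests on the stringy tree lemma of \cite{EKPS}. These results concern BP with independent messages and give no information on Markov chains.

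\subsubsection{Ising models on random graphs}

The closest result at constant degree is due to Liu, Mohanty, Raghavendra, Rajaraman and Wu \cite{LMRRW}. It needs no labels. For a sufficiently large signal-to-noise ratio, it gives positive correlation with the communities after about $n^5$ updates. Those authors ask whether simulated annealing can sample from the posterior and thus achieve optimal recovery. We answer the semi-supervised version of this question, with sampling measured in relative entropy per node. For dense Gaussian models, Rajaraman and Wu \cite{RW} relate Glauber dynamics to message passing under a mixing hypothesis, and annealed chains are analyzed in \cite{DHMR,DS}. Convergence to a ferromagnetic phase on random regular graphs is studied in \cite{GSS,LS,PS}.

We borrow several ideas. Annealing by adding data is a standard device in statistics \cite{Chopin}. Deducing local equilibrium from the dissipation of free energy goes back to Holley \cite{Holley} and is the basis of \cite{LMRRW}. We compare entropies through the random-order formula used in \cite{AP}. The monotonicity in Lemma \ref{lem:ent} is of the kind that underlies the entropies of Bowen \cite{Bowen} and of Bordenave and Caputo \cite{BC}. Lemma \ref{lem:contract} is a weighted Galton--Watson analogue of the correlation bound of Backhausz, Szegedy and Vir\'ag \cite{BSV}. Proposition \ref{prop:iso} plays the role that local convexity of the TAP free energy \cite{CFM} plays in dense models.

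\subsection{Standard notation}

We write $P$, $E$, $H$ and $\KL$ for probability, expectation, entropy and relative entropy. Unless stated otherwise, the positive constants $C$ and $c$ depend only on $a$, $b$ and $\eta$, and may change from line to line.

\subsection{Organization of the paper}

Section \ref{sec:problem} defines the model and the algorithm, and Section \ref{sec:results} states the theorems. Section \ref{sec:tree} introduces the tree approximation and Proposition \ref{prop:iso}. The theorems are deduced from it in Sections \ref{sec:post} and \ref{sec:opt}, and it is proved in Section \ref{sec:iso}. Section \ref{sec:open} lists open problems. The appendices prove the auxiliary lemmas.

\section{Problem formulation}\label{sec:problem}

The graph $\cG_n$ has $n$ nodes with independent uniform labels $\tau_v\in\{-1,1\}$. Two nodes are joined with probability $a/n$ if their labels agree and $b/n$ otherwise, independently over pairs, where $a>b>0$ are constants. Each label is disclosed independently with probability $\eta\in(0,1)$, and $\cL$ denotes the disclosed nodes with their labels. Put
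\[
d=\frac{a+b}{2},\qquad \theta=\frac{a-b}{a+b},\qquad \beta=\frac12\log\frac ab .
\]
The edge probability is then $d(1+\theta\tau_u\tau_v)/n$, and $\theta=\tanh\beta$. All spin configurations below agree with $\cL$.

\subsection{Posterior distribution and Ising model}

Let $\mu$ be the law of $\tau$ given $(\cG_n,\cL)$ and let $m_v=E[\tau_v\mid\cG_n,\cL]$. The estimator $\mathrm{sign}(m_v)$ minimizes the expected fraction of misclassified nodes, and we call this minimum $\mathrm{err}_n^*$. Let $\mathcal{E}$ be the edge set. Since $1+\theta s$ is proportional to $\e^{\beta s}$ for $s=\pm1$, expanding the factors of the absent edges gives
\begin{equation}\label{eq:post}
\log\mu(\sigma)=\beta\sum_{uv\in\mathcal{E}}\sigma_u\sigma_v-\frac{d\theta}{2n}\Big(\sum_v\sigma_v\Big)^2+\text{const}+O\Big(1+\frac{|\mathcal{E}|}{n}\Big).
\end{equation}
The \emph{Ising measure} of a graph has weights $\exp(\beta\sum_{uv}\sigma_u\sigma_v)$, with the sum over its edges.

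\subsection{Glauber dynamics}

Each undisclosed node $u$ has a Poisson clock of unit rate. When it rings, the node draws a uniform variable $U\in[0,1]$. It takes spin $1$ if
\begin{equation}\label{eq:update}
U<\frac12+\frac12\tanh\Big(\beta\sum_{v\sim u}\sigma_v\Big),
\end{equation}
and spin $-1$ otherwise. This chain is reversible for the Ising measure. It is the chain of \cite{AG} with zero penalty and frozen disclosed spins.

\subsection{Semi-supervised learning algorithm}

The parameters are a number of stages $K$ and a stage length $T$.
\begin{enumerate}
\item Assign each edge to one of $K$ batches, uniformly and independently. Let $\cG^k$ be the graph formed by the first $k$ batches.
\item Give the disclosed nodes their labels and the other nodes independent uniform spins.
\item For $k=1,\dots,K$, run the dynamics on $\cG^k$ during $[(k-1)T,kT]$.
\item Continue on $\cG^K=\cG_n$ during $[KT,(K+1)T]$. Output the signs of
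\[
\bar\sigma_v=\frac1T\int_{KT}^{(K+1)T}\sigma_v(t)\,dt .
\]
\end{enumerate}
The expected number of updates is at most $(K+1)Tn$, and an update reads only the neighbors of one node. Note that $\cG^k$ is an SBM with mean degree $kd/K$ and the same $\theta$.

\section{Main results}\label{sec:results}

Let $\cY$ consist of $\cG_n$, the batches and $\cL$. Let $\nu_t$ be the law of $\sigma(t)$ given $\cY$.

\begin{theorem}\label{thm:post}
For all $a>b>0$ and $\eta\in(0,1)$ there is $K_0$ such that, for every $K\ge K_0$,
\[
\lim_{T\to\infty}\limsup_{n\to\infty}\ \sup_{t\in[KT,(K+1)T]}\frac1nE\,\KL(\nu_t\|\mu)=0 .
\]
\end{theorem}

Let $\mathrm{err}_n$ be the expected fraction of nodes that the algorithm misclassifies.

\begin{theorem}\label{thm:opt}
For all $a>b>0$, $\eta\in(0,1)$ and $K\ge K_0$,
\[
\lim_{T\to\infty}\limsup_{n\to\infty}\frac1n\sum_vE|\bar\sigma_v-m_v|=0
\quad\text{and}\quad
\lim_{T\to\infty}\limsup_{n\to\infty}\,(\mathrm{err}_n-\mathrm{err}_n^*)=0 .
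\]
\end{theorem}

\begin{remark}
For every $\eta>0$, the Bayes accuracy is asymptotically at least that of any unsupervised estimator, whose global sign can be read from the disclosed labels. By \cite{MNS18,Mas}, an arbitrarily small fraction of labels therefore lets the algorithm beat random guessing by a margin independent of $\eta$, throughout the region $d\theta^2>1$. The parameters $K$ and $T$ do depend on $\eta$.
\end{remark}

\begin{remark}\label{rem:penalty}
Theorem \ref{thm:opt} remains true with the quadratic penalty of \cite{AG}. That is, in stage $k$ we may subtract $(\alpha_k/n)\sum_{v\ne u}\sigma_v$ from the sum in \eqref{eq:update}, for any constants $\alpha_k$. The choice $\alpha_k=kd\theta/(K\beta)$ matches the posterior \eqref{eq:post} of $\cG^k$. The proof is in Appendix \ref{app:finite}.
\end{remark}

\section{Tree approximation}\label{sec:tree}

Fix $\lambda\in(0,d]$. All constants in this section and in Section \ref{sec:iso} are uniform in $\lambda$.

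\subsection{The limiting tree}

Let $\cT$ be a Galton--Watson tree with root $o$ and Poisson$(\lambda)$ offspring. The label $\tau_o$ is uniform, a child has its parent's label with probability $(1+\theta)/2$, and labels are disclosed with probability $\eta$. Nodes and edges also carry independent \emph{marks}, which represent the randomness of the algorithm. An edge mark is uniform on $[0,1]$ and encodes the batch. A node mark contains the initial sign, the ringing times and the variables $U$.

The \emph{observed data} $\cO$ are the tree, the marks and the disclosed labels. The \emph{flip} negates all labels and initial signs and replaces each $U$ by $1-U$; it preserves the law. A \emph{local rule} is a measurable, isomorphism-invariant function of the observed data within a bounded distance of a node or edge. It is \emph{odd} if the flip negates it.

For $\lambda=kd/K$, a ball of fixed radius around a uniform node of $\cG^k$ converges in total variation to the corresponding ball of $\cT$. Balls around two uniform nodes are asymptotically independent \cite{MNS15}. Moreover, $\sigma_v(t)$ differs from the result of running the algorithm in the ball of radius $r$ around $v$ with probability at most $(at)^r/r!$. Indeed, a difference requires $r$ nodes along a self-avoiding path ending at $v$ to ring in order. Thus, uniformly over bounded times, the spins are approximated by odd local rules. In particular,
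\begin{equation}\label{eq:mag}
E\Big(\sum_v\sigma_v(t)\Big)^2=o(n^2).
\end{equation}

For a function $f$ of a directed edge, write
\[
\av{f}=E\sum_{w\sim o}f(w\to o),\qquad \|f\|^2=\av{f^2}.
\]
Conditional expectations of edge functions refer to this measure. More generally, summing over the paths with $k$ edges that start at $o$ defines the \emph{path measure}. By the Mecke formula it is $\lambda^k$ times the following law: the labels on the path form a stationary Markov chain, and given these labels an independent copy of $\cT$ hangs from each node of the path. This law is invariant under reversal of the path, which is the \emph{mass transport} principle.

\subsection{Belief Propagation}

For $e=(u\to v)$ let $\bar e=(v\to u)$. The \emph{predecessors} of $e$ are the edges $w\to u$ with $w\ne v$, and we write $e'\prec e$ for them. Iterating this relation defines the edges at distance $k$ \emph{upstream} of $e$, and conversely those \emph{downstream}. Let $F(x)=\tanh^{-1}(\theta\tanh x)$. Then $|F|<\beta$ and
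\begin{equation}\label{eq:F}
F'(x)=\frac{\sinh2\beta}{2\cosh(x+\beta)\cosh(x-\beta)}\le\theta,\qquad F'(x+y)\le\e^{2|y|}F'(x),\qquad |F''|\le2 .
\end{equation}
The BP equations for messages $h_e\in[-\beta,\beta]$, where $e=(u\to v)$, are
\begin{equation}\label{eq:BP}
h_e=\beta\tau_u\ \text{ if $u$ is disclosed},\qquad h_e=F\Big(\sum_{e'\prec e}h_{e'}\Big)\ \text{ otherwise.}
\end{equation}
A solution defines a consistent family of Ising laws on finite subtrees, in which the incoming messages act as external fields. If $h_e=x$ and $h_{\bar e}=y$, the law of the two spins of $e$ is
\[
p_{x,y}(s,t)\propto(1+\theta st)(1+s\theta^{-1}\tanh x)(1+t\theta^{-1}\tanh y).
\]
Conversely $x=\Psi(p_{x,y})$, where
\[
\Psi(p)=\frac12\log\frac{\sum_{s,t}p(s,t)\e^{\beta s-\beta st}}{\sum_{s,t}p(s,t)\e^{-\beta s-\beta st}} .
\]
Both maps are smooth on their compact domains.

Define $h_e^{0,r}$ by running \eqref{eq:BP} from the edges at distance $r$ upstream of $e$, with initial value $0$ there. Define $h_e^{\sigma,r}$ in the same way, with initial value $\beta\sigma_w$ on an edge that leaves $w$. Then $\tanh h_e^{0,r}$ and $\tanh h_e^{\tau,r}$ are posterior means of $\tau_v$ given upstream information only. From now on $h_e=\lim_rh_e^{0,r}$ denotes the \emph{Bayes messages}. They solve \eqref{eq:BP} and describe the law of $\tau$ given $\cO$. Let
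\[
U_r(e)=E\big[(\tanh h_e^{\tau,r}-\tanh h_e^{0,r})^2\,\big|\,\text{observed data upstream of }e\big].
\]
By Jensen's inequality, $|h_e-h_e^{0,r}|^2\le CU_r(e)$. The next lemma is proved in Appendix \ref{app:bi}.

\begin{lemma}\label{lem:bi}
There is $c_0>0$ such that, for all $r$,
\[
\av{U_r}\le2d(1-\eta)^r\qquad\text{and}\qquad\av{\one\{U_r>\e^{-c_0r}\}}\le C\exp(-\e^{c_0r}).
\]
\end{lemma}

A random solution $h'$ of \eqref{eq:BP} is \emph{attainable} if there are odd local rules $h^j$, with values in $[-\beta,\beta]$, that converge to $h'$ locally in law, jointly with the tree and the disclosed labels. The convergence is then joint with $h$ as well, because $h$ is a limit of local functions of these data. Mass transport passes to the limit.

\begin{proposition}\label{prop:iso}
There is $q_0>0$, depending only on $a$, $b$ and $\eta$, such that every attainable solution with $\|h'-h\|^2\le q_0$ equals $h$ almost surely.
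\end{proposition}

\section{Proof of Theorem \ref{thm:post}}\label{sec:post}

Let $\pi^k$ be the Ising measure of $\cG^k$, let $\mu^k$ be the posterior given $(\cG^k,\cL)$, and let $\cH_k(\sigma)=\sum_{uv\in\cG^k}\sigma_u\sigma_v$. Define the free energy gap
\[
g_k(t)=\frac1n\Big[H(\tau\mid\cG^k,\cL)+\beta E\cH_k(\tau)-H(\sigma(t)\mid\cY)-\beta E\cH_k(\sigma(t))\Big].
\]
It has three properties.
\begin{enumerate}
\item[(i)] It equals $E\,\KL(\nu_t\|\pi^k)/n$ plus a constant, so it does not increase while the dynamics run on $\cG^k$.
\item[(ii)] We have $g_0(0)=0$ and $g_k(t)\le g_{k-1}(t)+\beta d/K$. Indeed, more edges reduce the entropy of $\tau$, and a batch has at most $nd/(2K)$ edges on average.
\item[(iii)] For fixed $T$, we have $g_k(t)=E\,\KL(\nu_t\|\mu^k)/n+o(1)$ uniformly over the times at which the dynamics run on $\cG^k$. This follows from \eqref{eq:post} for $\cG^k$, from \eqref{eq:mag} and from $\KL(\mu^k\|\mu^k)=0$.
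\end{enumerate}

For a law $\nu$ with density $f$ relative to $\pi^k$, let $\cD(\nu)=\sum_v\pi^k(\Var_v\sqrt f)$, where $\Var_v$ is the variance under one update at $v$. Along the dynamics, $\KL(\,\cdot\,\|\pi^k)$ decreases at rate at least $4\cD$, and it never exceeds $n+2\beta|\mathcal{E}|$. Hence, if $\tilde\nu_t$ is the law of the dynamics on $\cG^k$ from any initial condition,
\begin{equation}\label{eq:diss}
\int_0^\infty\cD(\tilde\nu_t)\,dt\le n+\beta|\mathcal{E}| .
\end{equation}
Let $\nu^{v,r}$ be obtained from $\nu$ by resampling, according to $\pi^k$, the spins at distance less than $r$ from $v$. The next two lemmas are proved in Appendix \ref{app:finite}.

\begin{lemma}\label{lem:dlr}
For all $r$ and $\varepsilon>0$ there is $\varepsilon'>0$ such that, for large $n$, every random law $\nu$ with $E\cD(\nu)\le\varepsilon'n$ satisfies $\sum_vE\|\nu-\nu^{v,r}\|_{\mathrm{TV}}\le\varepsilon n$.
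\end{lemma}

\begin{lemma}\label{lem:conc}
Let $\varphi(v,\sigma)$ be a bounded function of the ball of radius $r$ around $v$ in $\cG^k$, with its disclosed labels and spins. For every $\varepsilon>0$ there is $C_\varepsilon$, depending on $\varphi$ but not on $k$, $K$ or $t$, such that
\[
\frac1n\Big|\sum_vE\varphi(v,\sigma(t))-\sum_vE\varphi(v,\tau)\Big|\le\varepsilon+\frac{C_\varepsilon}{n}E\,\KL(\nu_t\|\mu^k)+o(1).
\]
\end{lemma}

Let $\gamma>0$ be the constant chosen in Step 2 below, which depends only on $a$, $b$ and $\eta$. Set $K_0=2\beta d/\gamma$. We show by induction on $k$ that
\begin{equation}\label{eq:ind}
\limsup_{T\to\infty}\limsup_{n\to\infty}g_k(kT)\le0 .
\end{equation}
By (i) and (iii), the case $k=K$ is the theorem.

Suppose that \eqref{eq:ind} holds for $k-1$ and fails for $k$. By (ii) there are $\varepsilon>0$ and $T_j\to\infty$ such that, for each $j$ and for arbitrarily large $n$,
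\[
g_k((k-1)T_j)\le\gamma\qquad\text{and}\qquad g_k(kT_j)>\varepsilon .
\]
Choose such an $n=n_j$, so large that the error in (iii) and the errors in approximating the spins by local rules on $\cT$ vanish as $j\to\infty$. By \eqref{eq:diss} and (i), stage $k$ contains a time $t_j$ with
\begin{equation}\label{eq:tj}
E\cD(\nu_{t_j})\le Cn_j/T_j\qquad\text{and}\qquad\varepsilon<g_k(t_j)\le\gamma .
\end{equation}
Pass to a subsequence along which $(\cG^k,\cL,\sigma(t_j))$, seen from a uniform node, converges locally in law. The limit is the tree with its disclosed labels and a spin configuration $\sigma$. It is also a limit of odd local rules.

\subsubsection*{Step 1: the limit defines an attainable solution}

By Lemma \ref{lem:dlr} and \eqref{eq:tj}, the spins in any finite subtree follow the Ising law given the spins outside. So for $e=(u\to v)$, the law of $(\sigma_u,\sigma_v)$ given the tree, the disclosed labels and the spins at distance at least $r$ from $e$ is $p_{x,y}$ with $(x,y)=(h_e^{\sigma,r},h_{\bar e}^{\sigma,r})$. These laws form a reverse martingale in $r$. Applying $\Psi$ shows that $h'_e=\lim_rh_e^{\sigma,r}$ exists almost surely, and $h'$ solves \eqref{eq:BP}. Each $h^{\sigma,r}$ is an odd local function of the spins and disclosed labels, so $h'$ is attainable by a diagonal argument.

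\subsubsection*{Step 2: this solution is the Bayes one}

The edge law given by $h'$ is a conditional expectation of the edge law given by $h^{\sigma,r}$, and $h^{0,r}$ is measurable for that conditioning. Since $p$ and $\Psi$ are Lipschitz, Jensen's inequality and Lemma \ref{lem:bi} give
\[
\|h'-h\|^2\le C\|h^{\sigma,r}-h^{0,r}\|^2+C(1-\eta)^r,\qquad\|h^{\tau,r}-h^{0,r}\|^2\le C(1-\eta)^r .
\]
Fix $r$ large. Apply Lemma \ref{lem:conc} to
\[
\varphi(v,\sigma)=\one\{\deg v\le D\}\sum_{w\sim v}\big(h^{\sigma,r}_{w\to v}-h^{0,r}_{w\to v}\big)^2,
\]
set to zero if the relevant ball is not a tree. Take $D$ large, then the tolerance in the lemma small, and finally $\gamma$ small. By (iii) and \eqref{eq:tj} we obtain $\|h'-h\|^2\le q_0$. None of these choices depends on $k$ or $K$. Proposition \ref{prop:iso} now gives $h'=h$.

\subsubsection*{Step 3: the free energy gap vanishes}

Since $h'=h$, the law of the spins in a fixed ball given the spins at distance at least $r$ tends to the posterior law as $r\to\infty$. Hence $\sigma$ has the same law as $\tau$, jointly with the tree and the disclosed labels. The two energy terms in $g_k(t_j)$ therefore have the same limit.

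To compare the entropies, give the nodes independent uniform arrival times in $[0,1]$, and let $\cS_s$ be the set of nodes that arrive before $s$. By the chain rule,
\[
H(\sigma(t_j)\mid\cY)=\sum_v\int_0^1H\big(\sigma_v(t_j)\mid\cY,\ \cS_s,\ \sigma(t_j)\text{ on }\cS_s\setminus\{v\}\big)\,ds,
\]
and the same formula holds for $H(\tau\mid\cG^k,\cL)$. We bound each term from below by also conditioning on all spins at distance at least $r$ from $v$. The conditional entropy of a binary variable is uniformly continuous in total variation. So Lemma \ref{lem:dlr} lets us replace $\nu_{t_j}$ by $\nu_{t_j}^{v,r}$, after which the term is the mean of a bounded function of the ball. Thus
\[
\liminf_j\frac{H(\sigma(t_j)\mid\cY)}{n_j}\ge\int_0^1\Phi^+_{r,s}\,ds .
\]
Here $\Phi^+_{r,s}$ is the entropy of $\tau_o$ given the ball of radius $r$, the labels in it that are disclosed or lie in $\cS_s\setminus\{o\}$, and the labels at distance $r$.

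For $\tau$ we drop conditioning instead. This gives $\limsup_jH(\tau\mid\cG^k,\cL)/n_j\le\int_0^1\Phi^0_{r,s}\,ds$, where $\Phi^0_{r,s}$ is defined without the labels at distance $r$. Lemma \ref{lem:bi}, with $\eta+s(1-\eta)$ in place of $\eta$, shows that $\Phi^0_{r,s}-\Phi^+_{r,s}\to0$ as $r\to\infty$. Hence $\limsup_jg_k(t_j)\le0$. This contradicts \eqref{eq:tj} and proves Theorem \ref{thm:post}.

\section{Proof of Theorem \ref{thm:opt}}\label{sec:opt}

Write $|x|_n=n^{-1}\sum_vE|x_v|$. Let $m_v^{\sigma,r}$ be the mean spin of $v$ under $\pi^K$, given the spins $\sigma$ at distance at least $r$. If the ball is a tree, this is $\tau_v$ for disclosed $v$ and $\tanh\sum_{w\sim v}h^{\sigma,r-1}_{w\to v}$ otherwise. Define $m_v^{0,r}$ in the same way from $h^{0,r-1}$, and set it to zero if the ball is not a tree.

Fix $\varepsilon>0$. By Lemma \ref{lem:bi} we can fix $r$ such that $|m^{\tau,r}-m^{0,r}|_n\le\varepsilon$ for large $n$. Since $\sum_v\tau_v=o(n)$ in probability, the absent edges have a vanishing effect on the posterior in a ball given the labels outside. So $m_v$ is the conditional mean of $m_v^{\tau,r}$ given $(\cG_n,\cL)$, up to $o(1)$ in probability, and
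\[
|m-m^{0,r}|_n\le\varepsilon+o(1).
\]
By Theorem \ref{thm:post} and Lemma \ref{lem:conc}, if $T$ and then $n$ are large,
\[
|m^{\sigma(t),r}-m^{0,r}|_n\le3\varepsilon\qquad\text{for all }t\in[KT,(K+1)T].
\]

Split this interval into $N$ equal parts. Let $Z_v^i$ be the time average of $\sigma_v(t)-m_v^{\sigma(t),r}$ over the $i$th part. Condition on $\cY$ and on the trajectory before this part, choose $t$ uniformly in it, and let $\nu$ be the conditional law of $\sigma(t)$. By \eqref{eq:diss}, $E\cD(\nu)\le CNn/T$. The function $\sigma_v-m_v^{\sigma,r}$ has mean zero under $\nu^{v,r}$. So by Lemma \ref{lem:dlr}, the conditional mean of $Z^i$ has norm $|\cdot|_n$ at most $\varepsilon$ when $T$ is large. After subtracting these conditional means, the $Z_v^i$ are martingale differences bounded by $4$. Altogether,
\[
|\bar\sigma-m|_n\le5\varepsilon+4/\sqrt N+o(1),
\]
which proves the first limit. Given $(\cG_n,\cL)$, a guess that differs from $\mathrm{sign}(m_v)$ raises the error probability by $|m_v|$, and in that case $|m_v|\le|\bar\sigma_v-m_v|$. This proves the second limit.

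\section{Approximation errors}\label{sec:iso}

We prove Proposition \ref{prop:iso}. Let $\delta=h'-h$, and suppose that $q=\|\delta\|^2$ is positive and sufficiently small. We will reach a contradiction. Set
\[
D=\log(1/q),\qquad r_i=\lceil D^{i/7}\rceil\quad(1\le i\le7).
\]
For any fixed $C$ and $c$ and small $q$, we have $D^{Cr_i}\le\e^{cr_{i+1}}$. We use this separation of scales repeatedly.

Call a node \emph{good} if, within distance $4r_6$ of it, all degrees are at most $D$ and all directed edges satisfy $U_r\le\e^{-c_0r}$ for every $r\ge r_1$. An edge is good if its head is good. By mass transport to the nearest violation,
\[
P(o\text{ is not good})\le D^{5r_6}\Big(E[\deg o;\deg o>D]+C\sum_{r\ge r_1}\exp(-\e^{c_0r})\Big)\le q^{20}.
\]
By Cauchy--Schwarz, a variable bounded by a fixed polynomial in the degrees within distance two of $o$ contributes at most $q^9$ on this event.

For $e=(u\to v)$ let $\omega_e=F'(\sum_{e'\prec e}h_{e'})$, with $\omega_e=0$ if $u$ is disclosed. For a chain $e_0\prec\dots\prec e_k$ let $J(e_0,e_k)=\omega_{e_1}\cdots\omega_{e_k}$. Let $X_k(e)$ be the sum of $J(e',e)^2$ over the edges $e'$ at distance $k$ upstream of $e$. Let $Y_k(e)$ be the sum of $J(e,e')^2$ over those at distance $k$ downstream.

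\begin{lemma}\label{lem:paths}
If $e$ is within distance $2r_6$ of a good node and $k\le r_6$, then $X_k(e)$ and $Y_k(e)$ are at most $D^{3r_1}\e^{-ck}$.
\end{lemma}

\begin{proof}
Let $e=(u\to v)$. Consider the tree formed by $v$ and the side of $u$, with the posterior given its upstream observations. For $w$ upstream of $y$, let $\Omega_{yw}$ be the product of $\omega$ along the path from $w$ to $y$. The labels form a Markov chain on this tree, and $E[\tau_w\mid\tau_y]$ is affine in $\tau_y$ with slope $\Omega_{yw}$.

Below, $w$ ranges over the nodes at depth $k$ from $u$. Put $W(y)=\sum_w\Omega_{yw}^2$, summing over those $w$ that lie upstream of $y$. Put $W_k(e)=W(v)$ and $Z=\sum_w\Omega_{vw}\tau_w$. Then
\[
\Cov(\tau_v,Z)=\Var(\tau_v)W(v)\ge(1-\theta^2)W(v).
\]
Grouping pairs of nodes $w$ by the node $y\ne v$ where their paths meet,
\[
\Var Z\le\sum_{y\ne v}\Omega_{vy}^2W(y)^2\le(k+1)W(v)\max_{y\ne v}W(y).
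\]
Also $\Cov(\tau_v,Z)=\Cov(\tanh h_e^{\tau,k},Z)\le(U_k(e)\Var Z)^{1/2}$. Therefore
\[
W_k(e)\le C(k+1)U_k(e)\max_{y\ne v}W(y).
\]
Each $W(y)$ is $1$ or a sum of at most $D$ terms $W_j(e')$ with $j<k$. For $j\le r_1$ we trivially have $W_j\le D^{r_1}$. For $j>r_1$ we have $C(j+1)\e^{-c_0j}D\le1$, so the same bound follows by induction. Hence $W_k(e)\le C(k+1)\e^{-c_0k}D^{r_1+1}$ for $k>r_1$. Since $X_k\le DW_{k-1}$, the bound on $X_k$ follows.

Now use the posterior on the whole tree. For adjacent undisclosed nodes,
\[
\omega_{u\to v}\Var\tau_v=\Cov(\tau_u,\tau_v)=\omega_{v\to u}\Var\tau_u .
\]
By \eqref{eq:F}, $\omega_{u\to v}/\Var\tau_u$ lies between two positive constants. Telescoping along the path gives $J(e_0,e_k)\le CJ(\bar e_k,\bar e_0)$. So $Y_k(e)\le CX_k(\bar e)$.
\end{proof}

\subsection{Large errors are rare}

We show that
\begin{equation}\label{eq:third}
\av{|\delta|^3}\le q\,\e^{-cr_5}.
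\end{equation}
The next lemma, proved in Appendix \ref{app:junction}, uses the sparsity of small sets in the random graph.

\begin{lemma}\label{lem:junction}
Let $r\ge1$ and $D\ge2$. Let $\xi\ge0$ be a bounded local rule on directed edges, or a local limit in law of uniformly bounded such rules. Call $e$ \emph{heavy} if the sum of $\xi$ over the edges at distance $r$ upstream of $e$ exceeds $1$. Let $p$ be the probability that two heavy edges point to $o$ and all degrees within distance $r+1$ of $o$ are at most $D$. Then $\min\{p,D^{-Cr}\}\le2\av{\xi}$.
\end{lemma}

Put $r=r_6$ and $\kappa=\theta^{r_5}$. Let $M_e$ be the sum of $\delta^2$ over the edges at distance $r$ upstream of $e$. We claim that there is $c_1>0$ such that, for $e$ within distance $r_5+2$ of a good node,
\begin{equation}\label{eq:heavy}
|\delta_e|>\kappa\quad\text{implies}\quad M_e>\e^{c_1r}.
\end{equation}

To see this, set $\ell_f=|\delta_f|$ at distance $r$ upstream of $e$. For the edges $f$ closer to $e$, set $\ell_f=\e^{2\kappa}\omega_f\sum_{f'\prec f}\ell_{f'}$. Let $z_f=(|\delta_f|-\ell_f)_+$. By \eqref{eq:F}, changing the argument of $F$ at $f$ by at most $x+x'$, where $x,x'\ge0$, changes the message by at most $\e^{2\kappa}\omega_fx+\theta(x-\kappa)_++\theta x'$. Since $(x-\kappa)_+\le x^2/\kappa$,
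\[
z_f\le\theta\sum_{f'\prec f}z_{f'}+\frac D\kappa\sum_{f'\prec f}\ell_{f'}^2 .
\]
The edges at distance $r-k$ upstream of $e$ have disjoint upstream trees, and $\e^{4\kappa r}\le2$. So by Cauchy--Schwarz and Lemma \ref{lem:paths}, the sum of $\ell_f^2$ over these edges is at most $2D^{3r_1}\e^{-ck}M_e$. Iterating the last display gives
\[
z_e\le\frac{2D^{3r_1+1}}{\kappa}\sum_{k<r}\theta^{r-1-k}\e^{-ck}M_e\le\e^{-2c_1r}M_e,\qquad\ell_e^2\le\e^{-2c_1r}M_e .
\]
If $M_e\le\e^{c_1r}$, then $|\delta_e|\le z_e+\ell_e<\kappa$. This proves \eqref{eq:heavy}.

Call a node a \emph{junction} if two edges pointing to it have $|\delta|>\kappa$. Start from a good edge $e$ and move upstream for $r_5$ steps, always to the predecessor with the largest $|\delta|$. If no junction is met, all the other predecessors along the way have $|\delta|\le\kappa$. Then
\[
|\delta_e|\le2\beta\theta^{r_5}+\frac{D\kappa}{1-\theta}\le CD\kappa .
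\]
So a good edge with $|\delta_e|>CD\kappa$ has a junction within distance $r_5+1$. By \eqref{eq:heavy}, two edges pointing to this junction are heavy for $\xi=\e^{-c_1r}\delta^2$. As $2q<D^{-Cr}$, Lemma \ref{lem:junction} gives $p\le2q\e^{-c_1r}$. By mass transport,
\[
\av{\one\{|\delta|>CD\kappa\}}\le q^9+2D^{r_5+2}q\e^{-c_1r_6}.
\]
The remaining edges contribute at most $CD\kappa q$ to $\av{|\delta|^3}$, and \eqref{eq:third} follows.

\subsection{The error is not correlated with local features}

Let $h^j$ be local rules that attain $h'$, and put $\delta^j=h^j-h$. Let $L=4r_3$. Let $\cF_L$ be generated by all the data, including marks and hidden labels, within distance $L$ of the head of the edge. We show that
\begin{equation}\label{eq:local}
\limsup_j\big\|E[\delta^j\mid\cF_L]\big\|\le\sqrt q\,\e^{-cr_4}.
\end{equation}

The \emph{star} of a node consists of the node and its neighbors. Let $\mu_v$ and $\mu_e$ be the laws of the labels on a star and on an edge, given $\cO$. The observed data \emph{to depth $i$} from a node consist of the tree and its edge marks to depth $i$, together with the marks and disclosed labels of the nodes at depth less than $i$. For an edge, $\cO_{i,i'}$ denotes the mark of the edge and the observed data to depths $i$ and $i'$ on its two sides. The next lemma is proved in Appendix \ref{app:ent}.

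\begin{lemma}\label{lem:ent}
Let $\nu_v$ be laws of the spins on the stars that agree with the disclosed labels. Suppose that they are isomorphism-invariant functions of $\cO$, that the flip negates the spins under them, and that the two stars containing an edge $e$ induce the same law $\nu_e$ on it. Put
\[
\Gamma=E\,\KL(\nu_o\|\mu_o)-\tfrac12\av{\KL(\nu_e\|\mu_e)},\qquad\varepsilon_D=E[\deg o\cdot\KL(\nu_o\|\mu_o);\ \deg o>D].
\]
Then $\Gamma\ge0$, and $\|E[\nu_e-\mu_e\mid\cO_{i,i}]\|^2\le(CD)^{i+1}(\Gamma+\varepsilon_D)$ for all $i\ge1$.
\end{lemma}

We build such a family from $h^j$. Give an undisclosed node $v$ the mean spin $\tanh\sum_{w\sim v}h^j_{w\to v}$, and give a disclosed node its label. Let $\nu_e^j$ be the unique law with these marginals that is proportional to $\exp(\beta st+xs+yt)$ for some $x,y$; if an endpoint is disclosed, take the product law. Let $\nu_v^j$ be the Markov extension of these edge laws to the star.

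This construction is continuous in the messages. Applied to $h'$, it gives the Ising laws $\nu_v$ and $\nu_e$ defined by $h'$. For any law on the star that agrees with the disclosed labels, the relative entropy with respect to $\mu_o$ is at most $C(1+\deg o+\sum_{w\sim o}\deg w)$. Hence $\varepsilon_D\le q^9$, and $\Gamma^j$ converges to the value $\Gamma$ for $h'$.

We next show that $\Gamma$ is of third order in $\delta$. Put $\Delta_e=\sum_{e'\prec e}\delta_{e'}$. On a star or an edge $A$, the law $\nu_A$ is $\mu_A$ tilted by $\exp(\sum_w\Delta_{w\to x}\sigma_w)$. Here $w$ runs over the outer nodes of the star or over both endpoints of the edge, and $x$ is the neighbor of $w$ in $A$. Let $\zeta_w$ be the mean spin of $w$ under $\nu$ minus its mean under $\mu$; it does not depend on $A$. The trapezoid rule for the derivative of the log-partition function along the tilt gives
\[
\KL(\nu_A\|\mu_A)=\frac12\sum_w\Delta_{w\to x}\zeta_w+O\Big(\big(\textstyle\sum_w|\Delta_{w\to x}|\big)^3\Big).
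\]
By mass transport, the leading terms cancel in $\Gamma$. With \eqref{eq:third} we obtain
\[
\Gamma\le CE\Big(\sum_{w\sim o}|\Delta_{w\to o}|\Big)^3\le CD^5\av{|\delta|^3}+q^9\le q\e^{-cr_5}.
\]
So, with $L'=2r_4$, Lemma \ref{lem:ent} gives
\begin{equation}\label{eq:edge}
\limsup_j\big\|E[\nu_e^j-\mu_e\mid\cO_{L',L'}]\big\|^2\le q\e^{-cr_5}.
\end{equation}

It remains to pass from edge laws to messages. In the limit we have $\delta_e=\Psi(\nu_e)-\Psi(\mu_e)$ and $|\nu_e-\mu_e|\le C(|\delta_e|+|\delta_{\bar e}|)$. By Taylor's formula and \eqref{eq:third},
\begin{equation}\label{eq:taylor}
\limsup_j\big\|\delta^j_e-\nabla\Psi(\mu_e)\cdot(\nu_e^j-\mu_e)\big\|^2\le C\av{\delta^4}\le q\e^{-cr_5}.
\end{equation}
Let $\varphi=E[\delta^j\mid\cF_L]$ and $\bar\varphi=E[\varphi\mid\cO]$. Since $\delta^j$ is a function of $\cO$, we have $\|\varphi\|^2=\av{\delta^j\bar\varphi}$.

Now $\bar\varphi$ is the average of $\varphi$ under the Ising law on the ball of radius $L$, with the incoming Bayes messages as fields. Define $\psi$ by replacing all Bayes messages with $h^{0,r_4}$ in the vector $\bar\varphi\,\nabla\Psi(\mu_e)$. Then $\psi$ is bounded and $\cO_{L',L'}$-measurable. On a good edge the fields change by at most $CD^{L+2}\e^{-c_0r_4/2}$ in total, so the Ising probabilities change by a factor $1+O(\e^{-cr_4})$. Hence
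\[
\|\psi-\bar\varphi\,\nabla\Psi(\mu_e)\|\le\e^{-cr_4}\|\varphi\|+q^4 .
\]
Combine this with \eqref{eq:edge}, \eqref{eq:taylor} and $\limsup_j\|\nu_e^j-\mu_e\|\le C\sqrt q$. For large $j$ we get $\|\varphi\|^2\le(\|\varphi\|+q^3)\sqrt q\,\e^{-cr_4}$, which proves \eqref{eq:local}.

\subsection{Contraction of the remaining error}

Let $R=r_2$. Define $\tilde\omega$, $\tilde J$, $\tilde X_k$ and $\tilde Y_k$ as before, with $h^{0,r_3}$ in place of $h$. Let $\rho_k=2D^{3r_1}\e^{-ck}$ be twice the bound of Lemma \ref{lem:paths}. Call a node \emph{regular} if its degree is at most $D$ and $\tilde X_k(e),\tilde Y_k(e)\le\rho_k$ for all $k\le R$ and all directed edges $e$ incident to it. Near a good node we have $|\tilde\omega-\omega|\le\e^{-cr_3}$. So by Lemma \ref{lem:paths}, all nodes within distance $R+1$ of a good node are regular.

For a path $v_0,\dots,v_{R+1}$, write $e_i=(v_i\to v_{i+1})$, and let $\chi$ be the indicator that all its nodes are regular. Define
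\[
\cJ f(e)=\sum_{\text{paths with }e_R=e}\chi\,\tilde J(e_0,e_R)f(e_0).
\]
By the Schur test, $\|\cJ f\|\le D^R\|f\|$. Functions with no local component satisfy a much better bound.

\begin{lemma}\label{lem:contract}
Let $f$ be a square-integrable function of an edge of $\cT$ and of all the data. If $E[f\mid\cF_L]=0$, then $\|\cJ f\|\le\|f\|/10$.
\end{lemma}

\begin{proof}
The idea is that each orthogonal component of $f$ has a center, and only one path of a given length leads from a given node toward that center.

Let $P_{v,r}$ be the operator that keeps all data within distance $r$ of $v$ and averages over an independent regeneration of the rest of the tree. With $r_*=3r_3$, define for adjacent nodes
\[
O_{u\to v}=\sum_{r\ge r_*}(P_{v,r}-P_{v,r}P_{u,r}).
\]
These operators have a simple joint description. Let $A$ be either the distinguished path under the path measure, or a ball of radius between $1$ and $R$ around an endpoint of the distinguished edge. Given the data in $A$, the trees hanging from its nodes are independent. Take martingale differences with respect to depth in each of these trees. This splits $L^2$ into orthogonal components indexed by vectors of depths $(i_x)_{x\in A}$, where $i_x=0$ at the interior nodes of a ball. For such a vector put
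\[
\ecc(v)=\max_{x\in A}\,(i_x+\mathrm{dist}(x,v)),\qquad v\in A .
\]
If $r\ge\mathrm{diam}\,A$, then $P_{v,r}$ keeps the components with $\ecc(v)\le r$ and kills the others. So $O_{u\to v}$ is the projection onto the components with $r_*\le\ecc(v)<\ecc(u)$.

The function $\ecc$ is the eccentricity in the finite tree obtained from $A$ by attaching a path of length $i_x$ at each $x$. It therefore equals a constant plus the distance to the center of this tree, which is a node or the midpoint of an edge. Fix an endpoint of the distinguished edge, and consider the edges $u\to v$ that point away from it and have $v$ at a given distance, at most $R$. For each component, at most one of these edges has $\ecc(v)<\ecc(u)$. Taking $A$ to be a ball, we obtain for every $f$
\begin{equation}\label{eq:orth}
\Big\langle\sum_{u\to v}(O_{u\to v}f)^2\Big\rangle\le\|f\|^2,
\end{equation}
where the sum runs over these edges.

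Now take $A$ to be the path $v_0,\dots,v_{R+1}$, and write $\int$ for the path measure. For a test function $g$,
\[
\av{g\,\cJ f}=\int\chi\tilde J(e_0,e_R)\,f(e_0)g(e_R).
\]
For $1\le k\le R$, let $\Pi_k$ be the projection onto the components such that $\ecc\ge r_*$ on the path and $k$ is the first minimizer of $\ecc(v_k)$ in $\{1,\dots,R\}$. By hypothesis, all components of $f(e_0)$ have $\ecc(v_1)>L\ge r_*+R$. Hence $f=\sum_k\Pi_kf$.

The factors $\chi$ and $\tilde\omega_{e_i}$ depend only on data within distance $2r_3$ of any one node of the path. Multiplication by them thus commutes with $P_{v_i,r}$ for $r\ge r_*-1$, and so with all the projections above. By Cauchy--Schwarz,
\[
|\av{g\,\cJ f}|\le\sum_{k=1}^R\Big(\int\chi\tilde J(e_k,e_R)^2(\Pi_kf)^2\Big)^{1/2}\Big(\int\chi\tilde J(e_0,e_k)^2(\Pi_kg)^2\Big)^{1/2}.
\]

In the first integral we may replace $\Pi_k$ by the larger projection $O_{v_{k-1}\to v_k}$, or by the identity if $k=1$. The projected function then does not involve the choice of $v_{k+1},\dots,v_{R+1}$. Summing over these nodes gives a factor at most $D\rho_{R-k}$, because $v_k$ is regular. By \eqref{eq:orth}, the integral is at most $D\rho_{R-k}\|f\|^2$.

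In the second integral we may replace $\Pi_k$ by $O_{v_{k+2}\to v_{k+1}}$, or by the identity if $k\ge R-1$. Summing over $v_0,\dots,v_k$ (over $v_0,\dots,v_{R-1}$ if $k=R$) and using \eqref{eq:orth} from $v_R$, we bound it by $D\rho_k\|g\|^2$. Hence $\|\cJ f\|\le2RD^{3r_1+1}\e^{-cR/2}\|f\|\le\|f\|/10$.
\end{proof}

We can now finish the proof of Proposition \ref{prop:iso}. Apply Lemma \ref{lem:contract} to $\delta^j-E[\delta^j\mid\cF_L]$, use \eqref{eq:local}, and let $j\to\infty$. Since $\cJ$ is local and bounded,
\[
\|\cJ\delta\|\le\sqrt q/10+D^R\sqrt q\,\e^{-cr_4}\le\sqrt q/5 .
\]
On the other hand, \eqref{eq:F} and \eqref{eq:BP} give $|\delta_e-\omega_e\sum_{e'\prec e}\delta_{e'}|\le(\sum_{e'\prec e}|\delta_{e'}|)^2$. Iterate this $R$ times from a good edge and replace $J$ by $\tilde J$. By Cauchy--Schwarz, mass transport and \eqref{eq:third},
\[
\big\|(\delta-\cJ\delta)\one\{\text{good}\}\big\|^2\le D^{CR}\big(\av{\delta^4}+\e^{-cr_3}q\big)\le q/25 .
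\]
The other edges contribute at most $q^9$ to $\|\delta\|^2$. Therefore $\sqrt q\le q^4+2\sqrt q/5$, which is false for small $q>0$. This proves Proposition \ref{prop:iso}.

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item We do not treat the unsupervised case $\eta=0$. There the annealing path crosses the Kesten--Stigum threshold, and the symmetry between the communities cannot be broken in constant time.
\item Theorem \ref{thm:post} does not give convergence in total variation, and its proof gives no useful dependence of $T$ on the accuracy. We also do not know whether annealing is needed, that is, whether one can always take $K=1$.
\item With many communities the analogue of Lemma \ref{lem:bi} can fail \cite{GP}. It would be interesting to know whether annealed Glauber dynamics still match BP in that case.
\end{enumerate}

\appendix

\section{Influence of the boundary}\label{app:bi}

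\begin{proof}[Proof of Lemma \ref{lem:bi}]
A symmetric channel with a uniform binary input is described by the law of the absolute value $x$ of its posterior mean. Write $A\succeq A'$ if $A'$ can be simulated from $A$. By Blackwell's theorem, this holds if and only if $E(x-s)_+\ge E(x'-s)_+$ for all $s\in[0,1]$. For $\phi\in[0,1]$, let $\phi A$ be $A$ preceded by a binary symmetric channel with correlation $\phi$; this replaces $x$ by $\phi x$. Let $\otimes$ combine conditionally independent observations. The stringy tree lemma of \cite{EKPS}, in the form stated in \cite{YP}, says that
\[
\phi A_1\otimes\dots\otimes\phi A_N\succeq\phi(A_1\otimes\dots\otimes A_N).
\]

Let $A^*$ combine a Poisson$(\lambda)$ number of copies of $\theta A$. Let $\cQ A$ be the perfect channel with probability $\eta$ and $A^*$ otherwise. The map $\cQ$ is monotone. We claim that
\[
\cQ(\phi A)\succeq\phi'\cQ A,\qquad\phi'=\eta+(1-\eta)\phi .
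\]
By the stringy tree lemma it suffices to check, for $x,s\in[0,1]$, that
\[
\eta(1-s)+(1-\eta)(\phi x-s)_+\ge\eta(\phi'-s)_++(1-\eta)(\phi'x-s)_+ .
\]
The worst case is $x=1$, where the inequality follows from the convexity of $(\,\cdot\,-s)_+$.

Start from the trivial and the perfect channel, which corresponds to $\phi=0$. After $r$ steps, the first iterate dominates $1-(1-\eta)^r$ times the second. The squared posterior means of the two iterates thus differ by at most $2(1-\eta)^r$ on average. Since $\tanh h^{0,r}_e$ is a conditional expectation of $\tanh h_e^{\tau,r}$, the first bound follows.

For the second bound, let $\zeta_r(e)=|h_e^{\tau,r}-h_e^{0,r}|$ and $k=\lfloor\epsilon r\rfloor$, for a small constant $\epsilon\le1/2$. Probabilities now refer to the normalized edge measure. We have $\zeta_r(e)\le\theta^k\sum_{e'}\zeta_{r-k}(e')$, where the sum is over the $N$ edges at distance $k$ upstream. Given the first $k$ generations, the summands are independent and bounded by $2\beta$. By the first bound, each exceeds $(1-\eta)^{r/8}$ with probability at most $C(1-\eta)^{r/4}$.

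Let $B=\e^2\max\{d,1\}$. The Poisson tail bound, applied one generation at a time, shows that generation $i$ has size at most $2^kB^i$ for all $i\le k$, except with probability $k\e^{-2^k}$. Choose $\epsilon$ so that $(2B)^k\le(1-\eta)^{-r/16}$. For large $r$, the expected number of exceedances is then at most $1$. So there are fewer than $M=\lceil\theta^{-k/2}\rceil$ of them, except with probability $1/M!$. Outside these two events,
\[
\zeta_r(e)\le(1-\eta)^{r/16}+2\beta\theta^kM\le\e^{-cr}.
\]
Hence $P(\zeta_r>\e^{-cr})\le C\exp(-\e^{cr})$. Finally, $U_r\le\e^{-2cr}+4P(\zeta_r>\e^{-cr}\mid\text{upstream observations})$, and Markov's inequality gives the claim.
\end{proof}

\section{Estimates on the finite graph}\label{app:finite}

\begin{proof}[Proof of Lemma \ref{lem:dlr}]
Let $A$ be the set of undisclosed nodes at distance less than $r$ from $v$. Write $\pi=\pi^k$, let $\pi_A$ denote averaging over the spins in $A$, and let $f$ be the density of $\nu$. Then $\nu^{v,r}$ has density $\pi_Af$, and
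\[
\|\nu-\nu^{v,r}\|_{\mathrm{TV}}^2\le\pi\big((\sqrt f-\sqrt{\pi_Af})^2\big)\le2\pi(\Var_A\sqrt f).
\]
Suppose that all degrees within distance $r$ of $v$ are at most $D$. The conditional law on $A$ then involves boundedly many spins and has bounded log-density. By its Poincar\'e inequality, the right side is at most $C(r,D)\sum_{u\in A}\pi(\Var_u\sqrt f)$. Each $u$ lies in at most $D^r$ such sets $A$. The average distance over these nodes $v$ is therefore at most $C(r,D)(\cD(\nu)/n)^{1/2}$. The expected fraction of other nodes is small when $D$ is large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
Let $\lambda=kd/K$. Generate $\cG^k$ by drawing candidate edges with probability $2\lambda/n$ and keeping $uv$ with probability $(1+\theta\tau_u\tau_v)/2$. This uses one independent variable per node and one per pair. Call $v$ \emph{tame} if all candidate degrees within candidate distance $r$ of $v$ are at most $D$.

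Changing one variable changes the number of tame nodes, and the sum of $\varphi(v,\tau)$ over them, by at most a constant depending on $r$, $D$ and $\sup|\varphi|$. A pair is a candidate with probability at most $2d/n$, so the Doob martingales have total conditional variance $O(n)$. By Freedman's inequality both quantities concentrate exponentially. Taking $D$ large, we find $c_\varepsilon>0$ such that $\sum_v\varphi(v,\tau)$ deviates from its mean by more than $\varepsilon n$ with probability at most $\e^{-c_\varepsilon n}$, for large $n$.

By convexity, the relative entropy of $(\cG^k,\cL,\sigma(t))$ with respect to $(\cG^k,\cL,\tau)$ is at most $E\,\KL(\nu_t\|\mu^k)$. So the same deviation for $\sigma(t)$ has probability at most $(E\,\KL(\nu_t\|\mu^k)+\log2)/(c_\varepsilon n)$.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:penalty}]
Couple the penalized and the original chain through the same marks, and let $N_t$ be the number of disagreements. Call an update an \emph{error} if the penalty changes its outcome. Errors occur at each node at rate at most $C(1+|\sum_v\sigma_v(t)|+2N_t)/n$, where $C$ now depends on the $\alpha_k$. Every disagreement is joined to an earlier error by a self-avoiding path whose nodes ring in order.

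Given the graph, let $S$ be the expected number of such paths in a time $(K+1)T$, averaged over the starting node. Then $ES\le\e^{a(K+1)T}$, and
\[
E[N_t\mid\cG_n]\le CS\int_0^tE\Big[1+\Big|\sum_v\sigma_v(s)\Big|+2N_s\,\Big|\,\cG_n\Big]ds .
\]
By \eqref{eq:mag} and Gr\"onwall's inequality, $EN_t=o(n)$ for $t\le(K+1)T$. So the two chains have asymptotically the same time averages.
\end{proof}

\section{Small subgraphs}\label{app:junction}

\begin{proof}[Proof of Lemma \ref{lem:junction}]
Being heavy is an open condition, so it suffices to treat local rules. Apply the rule to an SBM with $n$ nodes, mean degree $\lambda$ and independent marks. Put $s=r+1$, $\ell=14s$ and $\epsilon=1/(3\ell)$.

The expected number of sets of $k$ nodes that span at least $(1+\epsilon)k$ edges is at most $[C(k/n)^\epsilon]^k$, when $k/n$ is small. Hence, with high probability, there is no such set of size at most $\e^{-C\ell}n$. Also, only $o(n)$ nodes are within distance $s$ of a cycle of length at most $\ell$, and we discard them. Among the remaining nodes, $(p+o(1))n$ satisfy the event that defines $p$. Choose a set $W$ of $(\min\{p,D^{-Cr}\}+o(1))n$ of them. Let $G$ be the subgraph induced by the balls of radius $s$ around the nodes of $W$. It has at most $\e^{-C\ell}n$ nodes and no cycle of length at most $\ell$.

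Every nonempty subgraph of $G$ has a node of degree at most one, or a \emph{thread}, by which we mean a path of $\ell$ nodes of degree two. Otherwise, suppressing its nodes of degree two leaves a multigraph with $k$ nodes and $m\ge3k/2$ edges. The subgraph then has at most $m\ell$ nodes, and its edges outnumber its nodes by $m-k\ge m/3$. This contradicts the previous paragraph.

We dismantle $G$ by removing such nodes and threads in a fixed order. When we remove a node of degree one, its neighbor becomes its parent. When we remove a thread $x_1,\dots,x_\ell$, we choose $i\in\{3s,10s\}$ by a fair coin and \emph{cut} the edge $x_ix_{i+1}$. Each node of the thread takes as its parent the neighbor that leads away from the cut. The uncut edges form a rooted forest.

We claim that each node $x$ is within distance $s$ of a cut edge with probability at most $1/2$. Define the \emph{zone} of a thread as $\{x_j:2s\le j\le11s+1\}$. Follow parents from $x$ for at most $s$ steps. Outside the zones, parents do not depend on the coins. So the first zone node reached, say $x_j$, is deterministic if it exists, and the walk then stays in that thread.

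Suppose that $x$ is within distance $s$ of a cut edge, and take the nearest one. Then $x$ and an endpoint of this edge have a common ancestor within $s$ steps of both. That ancestor lies in the zone of the thread containing the cut. So this is the thread of $x_j$, and $|i-j|\le2s+1$. At most one of the two values of $i$ satisfies this inequality, which proves the claim.

Fix coins for which at least half of the nodes of $W$ are farther than $s$ from every cut. The ball of radius $s$ around such a node $x$ lies in the forest. Since $x$ has at most one parent, one of its heavy edges comes from a child. All edges at distance $r$ upstream of this edge point from child to parent, so each of them determines $x$. These sets of edges are therefore disjoint for different $x$, and each has total $\xi$-weight above $1$. Thus $|W|/2\le\sum_e\xi_e$. Divide by $n$ and let $n\to\infty$.
\end{proof}

\section{Entropy inequality}\label{app:ent}

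\begin{proof}[Proof of Lemma \ref{lem:ent}]
Let $\mathsf Q$ be the joint law of the observed data and of star spins drawn from $\nu_o$. Let $\mathsf P$ be the joint law of the observed data and the true labels on the star. Let $\cO_i$ be the observed data to depth $i$ from $o$, and define
\[
\sS_i=E\,\KL\big(E[\nu_o\mid\cO_i]\,\big\|\,E[\mu_o\mid\cO_i]\big),\qquad
\sE_{i,i'}=\av{\KL\big(E[\nu_e\mid\cO_{i,i'}]\,\big\|\,E[\mu_e\mid\cO_{i,i'}]\big)}.
\]
The observed data have the same law under $\mathsf Q$ and $\mathsf P$, so these are also relative entropies of joint laws. By consistency and mass transport, $\sE_{i,i'}=\sE_{i',i}$. Seen from an edge at $o$, the data $\cO_i$ coincide with $\cO_{i,i-1}$. For $i\ge1$ we claim that
\begin{equation}\label{eq:super}
\sS_{i+1}-\sS_i\ge\sE_{i,i}-\sE_{i,i-1}\ge\sE_{i-1,i}-\sE_{i-1,i-1}.
\end{equation}

By the chain rule, $\sS_{i+1}-\sS_i$ is the conditional relative entropy of the new layer of data, given $\cO_i$ and the star spins. Under $\mathsf P$, the new layers in the different branches $w\sim o$ are conditionally independent. The law of each depends only on $\tau_w$ and on the data already seen in its own branch. Relative entropy with respect to a product law is superadditive. By convexity, it also decreases when we drop conditioning on which the reference law does not depend. Splitting into branches and keeping only the spins of $o$ and $w$ gives the first inequality. Dropping the last layer on the side of $o$ gives the second.

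Similarly, under $\mathsf P$ and given $\tau_o$ and the degree, the pairs formed by an edge mark and a neighbor's label are independent, with a law that does not depend on the degree. By flip symmetry, the spin of an endpoint of the distinguished edge is uniform under both measures. The same argument therefore gives $\sS_1\ge\sE_{0,0}$.

Put $I_i=\sS_i-\frac12\sE_{i-1,i-1}$. Then $I_1\ge\sS_1/2\ge0$, and \eqref{eq:super} gives
\[
I_{i+1}-I_i\ge\tfrac12\sE_{i,i}+\tfrac12\sE_{i-1,i-1}-\sE_{i,i-1}\ge0 .
\]
By martingale convergence, $I_i$ increases to $\Gamma$. Hence $\Gamma\ge0$ and
\[
\sS_1\le2\Gamma,\qquad\sE_{i,i}\le2\sE_{i,i-1}+2\Gamma,\qquad\sS_{i+1}\le\Gamma+\tfrac12\sE_{i,i}.
\]
An edge law is a marginal of the star law, and $\deg o$ is $\cO_i$-measurable. So $\sE_{i,i-1}\le D\sS_i+\varepsilon_D$. By induction, $\sE_{i,i}\le(CD)^{i+1}(\Gamma+\varepsilon_D)$, and Pinsker's inequality completes the proof.
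\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ACGP} E. Abbe, E. Cornacchia, Y. Gu and Y. Polyanskiy. Stochastic block model entropy and broadcasting on trees with survey. COLT, 2021.
\bibitem{AP} T. Austin and M. Podder. Gibbs measures over locally tree-like graphs and percolative entropy over infinite regular trees. \emph{J. Stat. Phys.}, 2018.
\bibitem{AG} K. Avrachenkov and D. Goldsztajn. Semi-supervised community detection using Glauber dynamics for an Ising model. \emph{Bernoulli}, to appear. arXiv:2506.09223.
\bibitem{BSV} \'A. Backhausz, B. Szegedy and B. Vir\'ag. Ramanujan graphings and correlation decay in local algorithms. \emph{Random Structures Algorithms}, 2015.
\bibitem{BC} C. Bordenave and P. Caputo. Large deviations of empirical neighborhood distribution in sparse random graphs. \emph{Probab. Theory Related Fields}, 2015.
\bibitem{Bowen} L. Bowen. A measure-conjugacy invariant for free group actions. \emph{Ann. of Math.}, 2010.
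\bibitem{CFM} M. Celentano, Z. Fan and S. Mei. Local convexity of the TAP free energy and AMP convergence for $\mathbb Z_2$-synchronization. \emph{Ann. Statist.}, 2023.
\bibitem{Chopin} N. Chopin. A sequential particle filter method for static models. \emph{Biometrika}, 2002.
\bibitem{DS} A. Das and T. Schramm. Averaged annealed Markov chains achieve the algorithmic threshold for tensor PCA, part I: Glauber dynamics. arXiv:2610.16705.
\bibitem{DKMZ} A. Decelle, F. Krzakala, C. Moore and L. Zdeborov\'a. Asymptotic analysis of the stochastic block model for modular networks and its algorithmic applications. \emph{Phys. Rev. E}, 2011.
\bibitem{DHMR} H. Du, B. Huang, S. Mohanty and A. Rajaraman. Sampling from the Sherrington--Kirkpatrick model up to criticality. arXiv:2610.17717.
\bibitem{EKPS} W. Evans, C. Kenyon, Y. Peres and L. Schulman. Broadcasting on trees and the Ising model. \emph{Ann. Appl. Probab.}, 2000.
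\bibitem{GSS} R. Gheissari, A. Sly and Y. Sohn. Rapid phase ordering for Ising and Potts dynamics on random regular graphs. arXiv:2505.15783.
\bibitem{GP} Y. Gu and Y. Polyanskiy. Uniqueness of BP fixed point for the Potts model and applications to community detection. arXiv:2303.14688.
\bibitem{Holley} R. Holley. Free energy in a Markovian model of a lattice spin system. \emph{Comm. Math. Phys.}, 1971.
\bibitem{KMS} V. Kanade, E. Mossel and T. Schramm. Global and local information in clustering labeled block models. \emph{IEEE Trans. Inform. Theory}, 2016.
\bibitem{LS} Z. Li and A. Sly. Improved rapid phase ordering for Ising and Potts dynamics on random regular graphs. arXiv:2610.27673.
\bibitem{LMRRW} K. Liu, S. Mohanty, P. Raghavendra, A. Rajaraman and D. X. Wu. Locally stationary distributions: a framework for analyzing slow-mixing Markov chains. FOCS, 2024. arXiv:2405.20849.
\bibitem{Mas} L. Massouli\'e. Community detection thresholds and the weak Ramanujan property. STOC, 2014.
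\bibitem{MNS15} E. Mossel, J. Neeman and A. Sly. Reconstruction and estimation in the planted partition model. \emph{Probab. Theory Related Fields}, 2015.
\bibitem{MNS16} E. Mossel, J. Neeman and A. Sly. Belief propagation, robust reconstruction and optimal recovery of block models. \emph{Ann. Appl. Probab.}, 2016.
\bibitem{MNS18} E. Mossel, J. Neeman and A. Sly. A proof of the block model threshold conjecture. \emph{Combinatorica}, 2018.
\bibitem{MX} E. Mossel and J. Xu. Local algorithms for block models with side information. ITCS, 2016.
\bibitem{PS} V. Paliy and Y. Sohn. Rapid mixing within a phase for Ising models. arXiv:2610.23777.
\bibitem{RW} A. Rajaraman and D. X. Wu. Markov chains approximate message passing. arXiv:2512.02384.
\bibitem{YP} Q. Yu and Y. Polyanskiy. Ising model on locally tree-like graphs: uniqueness of solutions to cavity equations. \emph{IEEE Trans. Inform. Theory}, 2024. arXiv:2211.15242.
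\end{thebibliography}

\end{document}
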